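\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\HL}{\widehat{\mathit{HL}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFt}{\underline{\mathit{CF}}^{\infty}}
\newcommand{\HFt}{\underline{\mathit{HF}}^{\infty}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
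\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Eul}{Eul}

\begin{document}

\title[Link Floer homology and the sign-refined torsion]{Link Floer homology categorifies the sign-refined torsion in every closed oriented 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benheddi and Cimasoni showed that the Euler characteristic of the Floer homology of a link in the 3-sphere is given by its Conway function, sign included, and asked whether this remains true in integral homology spheres. We prove that it does. More generally, for any oriented link in any closed oriented 3-manifold, we identify this Euler characteristic with Turaev's refined torsion, in each relative $\Spinc$ structure and with no ambiguity of sign. The proof builds a model for the refined torsion on Heegaard diagrams and compares its sign with the absolute mod~2 grading. We also determine the sign in the formula of Ozsv\'ath and Szab\'o relating $\HF^+$ to the torsion of a closed 3-manifold with $b_1\ge 2$.
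\end{abstract}

\maketitle

\section{Introduction}

The multivariable Alexander polynomial of a $\mu$-component oriented link $L\subset S^3$ is defined up to a monomial and a sign. Symmetry takes care of the monomial. The sign is fixed by the \emph{Conway function} $\nabla_L$, proposed by Conway~\cite{Con} and constructed by Hartley~\cite{Har}. Turaev~\cite{Tu86} gave a second construction $\tau_L$, based on a refinement of Reidemeister torsion, which works in any integral homology sphere. Further constructions are due to Boyer and Lines~\cite{BL} and to Cimasoni~\cite{Cim}.

Turaev's refinement makes sense for an oriented link $L$ in any closed connected oriented 3-manifold $Y$. Let $X$ be the exterior of $L$, let $H=H_1(X;\Z)$ be written multiplicatively, and let $t_1,\dots,t_\mu\in H$ be the classes of the meridians. The \emph{refined torsion} $\tau(X,e,\omega)$ is an element of the total ring of fractions of $\Z[H]$. It depends on a relative $\Spinc$ structure $e$ on $X$ and on an orientation $\omega$ of $H_*(X;\R)$. If $Y$ is a homology sphere, then $L$ determines an orientation $\omega_L$, and $\tau_L$ is obtained by symmetrizing $-\tau(X,e,\omega_L)$. We extend $\omega_L$ to arbitrary $Y$ in Definition~\ref{def:omega}.

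The link Floer homology of Ozsv\'ath and Szab\'o~\cite{OSlink} is defined in the same generality, see~\cite{Juh}. It is a finite-dimensional vector space $\HL(Y,L)=\bigoplus_e\HL(Y,L,e)$ over $\Z_2$. It inherits an absolute mod~2 grading from the Heegaard Floer homology of $Y$~\cite[Section 10.4]{OSprop}, which for integral homology spheres is the parity of the Maslov grading. This gives an Euler characteristic
\[
\chi(Y,L,e)=\sum_{h\in H}\chi\big(\HL(Y,L,h^{-1}e)\big)\,h\ \in\ \Z[H]
\]
with a well-defined sign. Using grid diagrams, Benheddi and Cimasoni~\cite[Theorem 1.1]{BC} proved that for $Y=S^3$ this is the sign of the Conway function. They left open the comparison with $\tau_L$ in integral homology spheres~\cite[Section 4]{BC}.

\medskip

Our main result settles this question with no hypothesis on $Y$ or on the homology classes of the components of $L$.

\begin{theorem}\label{thm:main}
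Let $L$ be an oriented link with $\mu\ge1$ components in a closed connected oriented 3-manifold $Y$. For every relative $\Spinc$ structure $e$ on its exterior $X$, the equality
\[
\chi(Y,L,e)=-\prod_{k=1}^{\mu}(t_k-1)\;\tau(X,e,\omega_L)
\]
holds in $\Z[H]$.
\end{theorem}

In a rational homology sphere, one can collapse the $\Spinc$ splitting to the Alexander grading. The Euler characteristic becomes a Laurent polynomial $\chi(\HL(Y,L);t)$ with rational exponents, and we obtain the formula asked for in~\cite{BC}.

\begin{corollary}\label{cor:main}
For any oriented link $L$ in an integral or rational homology sphere $Y$,
\[
\chi(\HL(Y,L);t_1,\dots,t_\mu)=\prod_{k=1}^{\mu}(t_k^{1/2}-t_k^{-1/2})\;\tau_L(t_1^{1/2},\dots,t_\mu^{1/2})\,.
\]
\end{corollary}

The obstacle met in~\cite{BC} was that the Euler characteristic was not known to satisfy the Boyer--Lines formula for variance under surgery. We deduce this formula from Theorem~\ref{thm:main}, in a form that allows singular framing matrices (Proposition~\ref{prop:variance}).

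There is also a statement for the empty link. Poincar\'e duality gives $Y$ a homology orientation $\omega_Y$. If $b_1(Y)\ge2$, then $\tau(Y,\s,\omega_Y)$ lies in $\Z[H_1(Y)]$, and we write $T(Y,\s)$ for the coefficient of the neutral element. Ozsv\'ath and Szab\'o proved that $\chi(\HF^+(Y,\s))=\pm T(Y,\s)$ for non-torsion $\s$, and determined the sign in the analogous formula for $b_1(Y)=1$~\cite[Sections 5 and 10.4]{OSprop}. We determine it in the remaining cases.

\begin{theorem}\label{thm:closed}
If $b_1(Y)\ge 2$ and $\s$ is a non-torsion $\Spinc$ structure on $Y$, then
\[
\chi(\HF^+(Y,\s))=-T(Y,\s)\,.
\]
\end{theorem}

Besides~\cite{BC}, the closest earlier work is that of Friedl, Juh\'asz and Rasmussen~\cite{FJR}, who identify the Euler characteristic of sutured Floer homology with a relative torsion. Their theorem gives Theorem~\ref{thm:main} up to sign, and our expansion of the torsion over the generators of a Heegaard diagram follows theirs. In that theorem, the mod~2 grading and the sign of the torsion are both defined by an auxiliary homology orientation. What we add is the comparison between the two signs that a link carries intrinsically, one from Floer theory and one from $\omega_L$. For closed manifolds, a homological description of the mod~2 grading is stated in~\cite[Remark 2.10]{FJR}, proved for rational homology spheres by Petkova~\cite{Pet}, and discussed by Abouzaid and Manolescu~\cite{AM}. We need such a description for all $Y$ and for several basepoints, and we prove it in full (Proposition~\ref{prop:grading}).

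\medskip

Section~\ref{sec:model} recalls Turaev's construction, attaches a model $\Gamma_\D$ to a Heegaard diagram $\D$ of a link, and identifies it with the right-hand side of Theorem~\ref{thm:main}. Section~\ref{sec:floer} computes the mod~2 grading and identifies $\Gamma_\D$ with the left-hand side. Section~\ref{sec:appl} treats homology spheres, surgery and closed manifolds.

\section{A model for the refined torsion using Heegaard diagrams}\label{sec:model}

No Floer theory is used in this section. Boundaries are oriented by the ``outward normal first'' rule, and a meridian bounds a disc meeting its component positively.

\subsection{Turaev's construction of $\tau$}

We use the conventions of~\cite{Tu01,Tu02}. For two bases $c,c'$ of a vector space, $[c/c']$ is the determinant of the matrix expressing $c$ in terms of $c'$. Let $C$ be a finite-dimensional chain complex over a field, with bases $c_i$ of $C_i$ and families of cycles $h_i$ representing bases of $H_i(C)$. Choose families $f_i$ in $C_i$ such that $\partial f_i$ is a basis of $\partial C_i$, and set
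\begin{equation}\label{eq:torsion}
\tau(C)=(-1)^{N(C)}\prod_i\,[\partial f_{i+1},h_i,f_i\,/\,c_i]^{(-1)^{i+1}},
\end{equation}
where
\[
N(C)=\sum_i\Big(\sum_{j\le i}\dim C_j\Big)\Big(\sum_{j\le i}\dim H_j(C)\Big)\,.
\]

Let $X$ be a finite connected cell complex with vanishing Euler characteristic, and let $H=H_1(X;\Z)$. A choice of lifts of the cells to the maximal abelian cover determines an \emph{Euler structure}. The set $\Eul(X)$ of these structures is an $H$-torsor, and translating the lift of an $i$-cell by $h$ multiplies the Euler structure by $h^{(-1)^i}$. For an oriented 3-manifold with empty or toral boundary, Euler structures are the same as relative $\Spinc$ structures.

Order and orient the cells of $X$. Given an orientation $\omega$ of $H_*(X;\R)$, let $\tau_0$ be the sign of $\tau(C_*(X;\R))$, computed with a basis of homology compatible with $\omega$. Given $e\in\Eul(X)$ and a ring homomorphism $\varphi$ from $\Z[H]$ to a field, let $C^\varphi$ be the twisted cellular complex, based by lifts representing $e$. One sets $\tau^\varphi(X,e,\omega)=\tau_0\,\tau(C^\varphi)$ if $C^\varphi$ is acyclic, and $\tau^\varphi(X,e,\omega)=0$ otherwise. The total ring of fractions $Q(H)$ of $\Z[H]$ is a finite product of fields, and $\tau(X,e,\omega)\in Q(H)$ is the element whose components are the corresponding $\tau^\varphi$. It is invariant under simple homotopy equivalences, and it satisfies
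\[
\tau(X,he,\pm\omega)=\pm h\,\tau(X,e,\omega)\,.
\]

From now on, $X$ is the exterior of $L=L_1\cup\dots\cup L_\mu\subset Y$. Let $m_k$ be a meridian of $L_k$, let $\ell_k$ be any longitude oriented like $L_k$, and let $q_k$ be the oriented boundary of a tubular neighborhood of $L_k$. Complete $q_1,\dots,q_{\mu-1}$ to a basis of $H_2(X;\R)$ by classes $S_1,\dots,S_c$, where $c=b_1(X)-\mu$. By duality, there are classes $y_1,\dots,y_c\in H_1(X;\R)$ with $y_i\cdot S_j=\delta_{ij}$. They are unique modulo the image of $H_1(\partial X;\R)$, which has dimension $\mu$.

\begin{definition}\label{def:omega}
The homology orientation $\omega_L$ of $X$ is given by the basis
\begin{equation}\label{eq:basis}
\big([pt],\ m_1+\delta\ell_1,\dots,m_\mu+\delta\ell_\mu,\ y_1,\dots,y_c,\ q_1,\dots,q_{\mu-1},\ S_1,\dots,S_c\big)
\end{equation}
for $\delta>0$ small enough.
\end{definition}

Lemma~\ref{lem:sign} will show that~\eqref{eq:basis} is a basis, and that its orientation depends neither on $\delta$ nor on the longitudes. It is then clearly independent of the choice of the $S_i$ and $y_i$. It is also independent of the numbering of the components, since $\sum_kq_k=0$. In a rational homology sphere we have $c=0$ and can take $\delta=0$, so we recover Turaev's orientation~\cite[Section 3.1]{Tu01}. In general the meridians are linearly dependent, and the sign of $\delta$ matters.

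\subsection{Bridge diagrams}\label{sub:bridge}

Choose a Heegaard splitting $Y=U_\al\cup_\Sigma U_\be$ of genus $g$, with $\Sigma=\partial U_\al$, such that $L$ meets each handlebody in a trivial tangle of $\mu$ arcs. Write $L_k\cap\Sigma=\{w_k,z_k\}$. There are disjoint discs $D^\al_1,\dots,D^\al_\mu\subset\Sigma$ such that $L_k\cap U_\al$ is obtained by pushing an arc of $D^\al_k$ into $U_\al$. Let $\al=(\al_1,\dots,\al_g)$ be a complete system of oriented meridian curves of $U_\al$ disjoint from these discs. Define $D^\be_k$ and $\be=(\be_1,\dots,\be_g)$ similarly. Finally, set
\[
\al_{g+k}=\partial D^\al_k\,,\qquad \be_{g+k}=\partial D^\be_k\qquad(1\le k<\mu)\,,
\]
where the discs are oriented like $\Sigma$, and let $d=g+\mu-1$. The curves $\al_1,\dots,\al_d,\be_1,\dots,\be_d$ and the points $w_k,z_k$ form a $2\mu$-pointed Heegaard diagram $\D$ for $L$. We call it a \emph{bridge diagram}. Isotopies of the curves away from the basepoints preserve this class of diagrams, so we can make $\D$ admissible.

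A \emph{generator} is a $d$-tuple $x$ of points $x_i\in\al_i\cap\be_{\pi(i)}$, where $\pi$ is a permutation. Its sign is
\[
\sgn(x)=\sgn(\pi)\prod_{i=1}^d\iota(x_i)\,,
\]
where $\iota(x_i)=\pm1$ is the contribution of $x_i$ to the intersection number $\al_i\cdot\be_{\pi(i)}$.

Cutting $U_\al\cap X$ along the discs bounded by $\al_1,\dots,\al_d$ leaves $\mu$ solid tori whose cores are the meridians. Moreover, $X$ is obtained from $U_\al\cap X$ by attaching 2-handles along the $\be_j$. Hence $X$ collapses onto a 2-complex with the following cells:
\begin{enumerate}[(i)]
\item vertices $p_1,\dots,p_\mu$, one in each solid torus;
\item edges $\al_1^*,\dots,\al_d^*$ dual to the discs, followed by loops $m_1,\dots,m_\mu$ based at the $p_k$;
\item 2-cells bounded by the curves $\be_1,\dots,\be_d$, and denoted by the same letters.
\end{enumerate}
We orient $\al_i^*$ so that a curve $y$ on $\Sigma\cap X$ runs over it $\al_i\cdot y$ times. Then $\al_i^*$ is a loop for $i\le g$, while $\partial\al^*_{g+k}=p_k-p_\mu$.

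A generator $x$ determines an Euler structure $e(x)$ as follows. Lift $m_k$ so that it starts at the lift of $p_k$. Lift $\al_i^*$ so that the lift of $\be_{\pi(i)}$ runs over it at the point above $x_i$. The cells are paired in adjacent dimensions, so $e(x)$ does not depend on the remaining choices.

\subsection{Definition of the model $\Gamma_\D$}

The $g$-tuples $\al$ and $\be$ are bases of two Lagrangian subspaces $V_\al$ and $V_\be$ of $H_1(\Sigma;\R)$. Their intersection has dimension $n=b_1(Y)$. Choose a basis $u$ of $V_\al\cap V_\be$, and complete it to bases $(u,a)$ of $V_\al$ and $(u,b)$ of $V_\be$. The matrix $(a_i\cdot b_j)$ is invertible, and we set
\begin{equation}\label{eq:eps}
\ep(\al,\be)=(-1)^n\,\sign\big([u,a/\al]\,[u,b/\be]\,\det(a_i\cdot b_j)\big)\,.
\end{equation}
A change of $u$, $a$ or $b$ multiplies the expression in parentheses by a square, so this sign is well defined.

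\begin{definition}
For a bridge diagram $\D$ and $e\in\Eul(X)$, set
\[
\Gamma_\D(e)=\ep(\al,\be)\sum_x\sgn(x)\,\frac{e}{e(x)}\ \in\ \Z[H]\,,
\]
where the sum is over all generators and $e/e(x)\in H$ is the element taking $e(x)$ to $e$.
\end{definition}

\begin{example}
If $Y$ is a rational homology sphere, then $\ep(\al,\be)$ is the sign of the determinant of $(\al_i\cdot\be_j)_{i,j\le g}$. If $g=1$ and $\al_1,\be_1$ are homologous, so that $Y=S^1\times S^2$, then $\ep(\al,\be)=-1$.
\end{example}

\subsection{Identification of $\Gamma_\D$ and $\tau$}

This paragraph is devoted to the following statement.

\begin{proposition}\label{prop:torsion}
For any bridge diagram $\D$ of $L$ and any $e\in\Eul(X)$, we have
\[
\Gamma_\D(e)=-\prod_{k=1}^\mu(t_k-1)\;\tau(X,e,\omega_L)\,.
\]
\end{proposition}

The main point is the computation of $\tau_0$.

\begin{lemma}\label{lem:sign}
For all small $\delta>0$, the family~\eqref{eq:basis} is a basis of $H_*(X;\R)$. With respect to this basis and to the cells of paragraph~\ref{sub:bridge}, we have $\tau_0=-\ep(\al,\be)$.
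\end{lemma}

\begin{proof}
All coefficients are real. We first describe the boundaries of the 2-cells.

Let $k<\mu$. The disc $D_k^\be$ and the cell $\be_{g+k}$ bound a ball in $U_\be$. The union of this ball with a thin tube around $L_k\cap U_\al$ is a tubular neighborhood of $L_k$. Its boundary consists of the cell $\be_{g+k}$, positively oriented, and of a surface in $U_\al\cap X$. Since $U_\al\cap X$ retracts onto the 1-skeleton, $\be_{g+k}$ is a cellular cycle representing $q_k$.

Identify the span of the cells $\be_1,\dots,\be_g$ with $V_\be$. The space $Z=H_1(U_\al\cap X)$ of cellular 1-cycles has basis $(\al^*,m)=(\al_1^*,\dots,\al_g^*,m_1,\dots,m_\mu)$, and $H_1(X)=Z/\partial V_\be$. We represent $\ell_k$ and $y_i$ by elements of $Z$. For $v\in V_\al$ and $y\in Z$, let $\langle v,y\rangle$ be the intersection number of $y$ with a 2-chain in $U_\al$ whose boundary represents $v$ on $\Sigma$. Then
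\[
\langle\al_i,\al_j^*\rangle=\delta_{ij}\,,\qquad\langle v,m_k\rangle=0\,,\qquad\langle v,\partial v'\rangle=v\cdot v'\quad\text{for }v'\in V_\be\,.
\]

Let $v\in V_\al\cap V_\be$. The corresponding combination of $\be$-curves bounds a 2-chain $F$ in $U_\al$. Subtracting $F$ from the same combination of 2-cells gives a class $\hat v\in H_2(Y)$, and
\begin{equation}\label{eq:pairing}
\langle v,y\rangle=y\cdot F=-\,y\cdot\hat v\qquad\text{for all }y\in Z\,.
\end{equation}
The 2-cells are disjoint from $L$, so $L_k\cdot F=-L_k\cdot\hat v=\langle v,\ell_k\rangle$. Removing from $F$ a neighborhood of $L$, we find
\begin{equation}\label{eq:boundary}
\partial v=\sum_{k=1}^\mu\langle v,\ell_k\rangle\,m_k\,.
\end{equation}
Hence the kernel of $\partial$ on $V_\be$ consists of the $v\in V_\al\cap V_\be$ with $\langle v,\ell_k\rangle=0$ for all $k$. Modifying the $S_i$ by combinations of the $q_k$, we can assume that $S=(S_1,\dots,S_c)$ is a basis of this kernel. Complete it to a basis $u=(S,v)$ of $V_\al\cap V_\be$, where now $v=(v_1,\dots,v_r)$ and $r=n-c$. The $r\times\mu$ matrix $\Lambda=(\langle v_i,\ell_k\rangle)$ has rank $r$. Choose $a$ and $b$ as in~\eqref{eq:eps}, and set $J=(a_i\cdot b_j)$.

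Let $(S^*,v^*,a^*)$ be the basis of the span of $\al^*$ dual to $(S,v,a)$. By~\eqref{eq:pairing} and~\eqref{eq:boundary}, the coordinates of the family $(y,\partial v,\partial b,m+\delta\ell)$ in the basis $(S^*,v^*,a^*,m)$ of $Z$ are the rows of
\[
\begin{pmatrix}
-I_c&*&*&*\\
0&0&0&\Lambda\\
0&0&J^{T}&*\\
0&\delta\Lambda^{T}&O(\delta)&I_\mu+O(\delta)
\end{pmatrix}.
\]
The determinant of this matrix is
\[
(-1)^{c+r}\,\delta^r\,\det(J)\,\det(\Lambda\Lambda^T)+O(\delta^{r+1})\,.
\]
As $\Lambda\Lambda^T$ is positive definite, it is non-zero for small $\delta>0$, with the sign of $(-1)^n\det J$. This proves that~\eqref{eq:basis} is a basis.

We now evaluate~\eqref{eq:torsion} with $f_1=(\al^*_{g+1},\dots,\al^*_d)$ and $f_2=(v,b)$. In degree~0, the determinant is
\[
[p_1-p_\mu,\dots,p_{\mu-1}-p_\mu,p_\mu\,/\,p_1,\dots,p_\mu]=1\,.
\]
In degree~1, it is $[\partial v,\partial b,m+\delta\ell,y,f_1\,/\,\al^*,f_1,m]$. Exchanging $f_1$ and $m$ costs $(-1)^{\mu(\mu-1)}=1$, and moving $y$ to the front costs $(-1)^{c(g-c+\mu)}=(-1)^{cd}$. So this determinant has the sign of
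\[
(-1)^{cd+n}\,[u,a/\al]\,\det J\,.
\]
In degree~2, it is
\[
[q,S,v,b\,/\,\be,q]=(-1)^{g(\mu-1)}\,[u,b/\be]\,.
\]
Finally, the chain groups have dimensions $\mu$, $d+\mu$, $d$, and the homology groups have dimensions $1$, $\mu+c$, $\mu+c-1$. Thus $N(C)\equiv\mu+d(\mu+1+c)\pmod 2$. Altogether, $\tau_0$ is $\ep(\al,\be)$ multiplied by $-1$ to the power
\[
cd+g(\mu-1)+\mu+d(\mu+1+c)\equiv\mu+(\mu-1)(\mu+1)\equiv1\pmod 2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Both sides are multiplied by $h$ when $e$ is replaced by $he$. We can therefore assume that $e$ is given by lifts such that the lift of $m_k$ starts at the lift of $p_k$. Let $\Phi$ be the $d\times d$ matrix whose $(i,j)$ entry is the coefficient of the lift of $\al_i^*$ in the boundary of the lift of $\be_j$. This entry has the form $\sum_{p\in\al_i\cap\be_j}\iota(p)h_p$ with $h_p\in H$. For a generator $x$, one passes from $e$ to $e(x)$ by translating the lift of each $\al_i^*$ by $h_{x_i}$. Hence $e/e(x)=\prod_ih_{x_i}$, and
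\[
\Gamma_\D(e)=\ep(\al,\be)\det\Phi\,.
\]

Let $\varphi$ be the map from $\Z[H]$ to a factor of $Q(H)$. Let $C'\subset C^\varphi$ be spanned by the lifts of the $p_k$ and $m_k$. The differential of $C^\varphi/C'$ is given by $\varphi(\Phi)$.

Suppose first that $\varphi(t_k)\ne1$ for all $k$. Then $C'$ is acyclic, so $C^\varphi$ is acyclic if and only if $\varphi(\det\Phi)\neq0$. In that case, take for $f_2$ the lifts of all the 2-cells and for $f_1$ the lifts of the $m_k$. By Lemma~\ref{lem:sign},
\[
\tau^\varphi(X,e,\omega_L)=-\ep(\al,\be)\,\frac{\varphi(\det\Phi)}{\prod_k(\varphi(t_k)-1)}\,.
\]
This formula also holds if $C^\varphi$ is not acyclic, since both sides then vanish.

Suppose now that $\varphi(t_k)=1$ for some $k$, so that $H_0(C')\ne0$. As $H$ is infinite, $\varphi$ is non-trivial on $H$, and $H_0(C^\varphi)=0$. Hence $C^\varphi/C'$ is not acyclic, and $\varphi(\det\Phi)=0$. Both sides of the proposition vanish in this factor.
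\end{proof}

\section{Floer gradings and Euler characteristic}\label{sec:floer}

We now show that $\ep(\al,\be)$ is also the sign that turns $\sgn$ into the absolute mod~2 grading. All Floer groups are taken over $\Z_2$. As in~\cite{OS}, the $\al$-part of the oriented boundary of a domain in $\pi_2(x,y)$ runs from $x$ to $y$.

\subsection{Intersection signs and gradings}

Consider two oriented curves that meet in two points and bound a bigon along which they run in the same direction. Let $\theta^+$ be the initial point of the bigon and $\theta^-$ its final point. With the convention above, $\iota(\theta^+)=1$.

The following lemma is a case of the mod~2 index formula for oriented Lagrangians, see~\cite{Sei}. We include the argument in order to fix the constant in (ii).

\begin{lemma}\label{lem:index}
Let $\al,\be,\gamma$ be systems of ordered and oriented attaching curves on $\Sigma$, and let $\ind$ denote the Maslov index.
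\begin{enumerate}[(i)]
\item For a Whitney disc $\phi\in\pi_2(x,y)$, we have $(-1)^{\ind\phi}=\sgn(x)\sgn(y)$.
\item Let $x,y,z$ be generators for $(\al,\be)$, $(\be,\gamma)$, $(\al,\gamma)$ respectively. For a Whitney triangle $\psi\in\pi_2(x,y,z)$, we have $(-1)^{\ind\psi}=\sgn(x)\sgn(y)\sgn(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a factor depending only on the number of curves, $\sgn$ is the intersection sign of the oriented tori in the symmetric product. Trivializing the tangent bundle over a Whitney polygon gives paths of oriented Lagrangian subspaces with transverse ends, and these paths determine the index. Transverse oriented pairs of a given sign form a connected space, and loops of oriented Lagrangian subspaces have even Maslov index. So the parity of the index depends only on the dimension and on the signs at the corners. Splicing in a linear bigon of index one changes this parity and exactly one of the signs. Hence each formula holds up to a factor depending only on the dimension.

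In (i), the constant disc shows that this factor is~1. In (ii), let each $\gamma_i$ be a small translate of $\be_i$, with the same orientation and meeting it twice. Let $y$ consist of the points $\theta^+$, and let $z$ be the generator nearest to $x$. The small triangle has index zero, while $\sgn(y)=1$ and $\sgn(z)=\sgn(x)$.
\end{proof}

Fix $\s\in\Spinc(Y)$, forget the points $z_k$, and isotope the diagram so that it is strongly $\s$-admissible. The totally twisted complex $\CFt(Y,\s)$ is the free module over
\[
\Z_2[H^1(Y)][U_1^{\pm1},\dots,U_\mu^{\pm1}]
\]
on the generators representing $\s$, where $U_k$ records the multiplicity of discs at $w_k$. By Lemma~\ref{lem:index}, its differential reverses $\sgn$. Its homology $\HFt(Y,\s)$ is isomorphic to $\Z_2[U^{\pm1}]$. This is~\cite[Theorem 10.12]{OSprop} for one basepoint and torsion $\s$, and the reduction to that case is recalled in Steps~2 and~4 below. In particular, the homology is concentrated in a single value $\eta(\s)=\pm1$ of $\sgn$.

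The \emph{absolute mod 2 grading} $M$ of~\cite[Section 10.4]{OSprop} is defined by declaring this homology to be even. In other words,
\[
(-1)^{M(x)}=\eta(\s)\,\sgn(x)\qquad\text{if $x$ represents $\s$.}
\]
For an integral homology sphere, $\HF^\infty$ lies in even Maslov degrees, so $M$ is the parity of the Maslov grading. For $S^3$, it is the parity used in~\cite{BC}.

\subsection{Dehn fillings}\label{sub:fillings}

Suppose that $b_1(Y)>0$, and let $h\in H_1(Y)$ be primitive modulo torsion. Represent $h$ by a knot with exterior $E$. Some closed oriented surface meets this knot exactly once, so its meridian bounds in $E$. Filling $E$ along a longitude, we see that $Y$ is the 0-surgery on a null-homologous knot $K$ in a manifold $Y'$ with $b_1(Y')=b_1(Y)-1$. Let $m$ and $\ell$ be the meridian and the Seifert longitude of $K$, oriented so that $m$ represents $h$. Write $Y_\nu$ for the filling of $E$ along an oriented curve $\nu$. Thus $Y_m=Y'$ and $Y_{\pm\ell}=Y$.

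Present $E$ as a handlebody $U_\al$ with 2-handles attached along $\be_2,\dots,\be_g\subset\Sigma=\partial U_\al$. Curves on $\partial E$ can be drawn on $\Sigma$ away from these attaching curves. Then $Y_\nu$ has the Heegaard diagram $(\Sigma,\al,\be(\nu))$, where $\be(\nu)=(\nu,\be_2,\dots,\be_g)$. Since $\Sigma$ is oriented like $\partial E$, we have $\ell\cdot m=1$ on $\Sigma$.

\begin{lemma}\label{lem:fillings}
Grade the Floer complexes of $Y_\nu$ by the sign $\ep(\al,\be(\nu))\sgn(x)$. Among the maps induced by the 2-handle cobordisms
\[
Y_m\longrightarrow Y_{-\ell}\longrightarrow Y_{m+\ell}\longrightarrow Y_m\,,
\]
the first and the third preserve this sign, and the second reverses it.
\end{lemma}

\begin{proof}
The map from $Y_\nu$ to $Y_{\nu'}$ counts triangles of index zero with a corner at the generator made of $\nu\cap\nu'$ and $g-1$ points $\theta^+$. By Lemma~\ref{lem:index}, it multiplies $\sgn$ by $\nu\cdot\nu'$. For our three maps, this number is $1$, $-1$ and $1$. It remains to check that $\ep(\al,\be(\nu))=\ep(\al,\be(-\ell))$ for $\nu=m$ and $\nu=m+\ell$.

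Let $W\subset H_1(\Sigma;\R)$ be spanned by $\be_2,\dots,\be_g$. Since $\ell$ vanishes in $H_1(E;\R)=H_1(\Sigma;\R)/(V_\al+W)$, there is a vector $u_0\in V_\al\cap(-\ell+W)$. It is orthogonal to $V_\al+W$, and $u_0\cdot\nu=-1$. It follows that
\[
V_\al\cap V_{\be(\nu)}=V_\al\cap W\,,\qquad V_\al\cap V_{\be(-\ell)}=(V_\al\cap W)\oplus\R u_0\,.
\]
Choose bases $u$ of $V_\al\cap W$, $(u,u_0,a)$ of $V_\al$, and $(u,b)$ of $W$. Then
\[
[u,\nu,b\,/\,\be(\nu)]=[u,u_0,b\,/\,\be(-\ell)]\,,
\]
and the intersection matrix of $(u_0,a)$ with $(\nu,b)$ has determinant $-\det(a_i\cdot b_j)$. In~\eqref{eq:eps}, this minus sign compensates for the change of $n$ by one.
\end{proof}

\subsection{Computation of the grading}

\begin{proposition}\label{prop:grading}
For every generator $x$ of a bridge diagram, $(-1)^{M(x)}=\ep(\al,\be)\,\sgn(x)$.
\end{proposition}

\begin{proof}
We must show that $\kappa=\ep(\al,\be)\,\eta(\s)$ equals~1. Note that $\kappa$ does not depend on the order or the orientations of the curves in $\al$ and $\be$. The first three steps concern diagrams with a single basepoint $w$. They follow the scheme used to compute $\HF^\infty$ in~\cite[Section 10]{OSprop}.

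\smallskip
\textbf{Step 1.} \emph{The sign $\kappa$ depends only on $(Y,\s)$.}
We go through the invariance proof of~\cite{OS}. The isomorphisms associated with isotopies and changes of almost complex structure count discs of index zero. Those associated with handleslides count triangles of index zero with a corner made of points $\theta^+$. If the orientations of the curves are carried along, these maps preserve $\sgn$ by Lemma~\ref{lem:index}. They leave the oriented spaces $V_\al$ and $V_\be$ unchanged, and hence also $\ep$. Finally, a stabilization multiplies both $\sgn$ and $\ep$ by the intersection number of the two new curves.

\smallskip
\textbf{Step 2.} \emph{The sign $\kappa$ does not depend on $\s$.}
Given $\s$ and $\s'$, take a doubly pointed diagram for a knot dual to their difference. We can arrange that the generators representing $\s$ with respect to $w$ are those representing $\s'$ with respect to $z$. After winding the curves away from $w$ and $z$, the diagram is strongly $\s$-admissible for $w$~\cite[Section 5]{OS}. Let $x_0$ be one of these generators. Strong admissibility says that every non-zero domain of index zero in $\pi_2(x_0,x_0)$ has a positive coefficient. This condition does not involve the basepoint, so the diagram is also strongly $\s'$-admissible for $z$.

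Over $\Z_2$, the totally twisted complex has a basis consisting of the pairs $(x,\phi)$, where $\phi$ is a domain from $x_0$ to $x$. A holomorphic disc from $x$ to $y$ with domain $\phi'$ contributes $(y,\phi+\phi')$ to the boundary of $(x,\phi)$, and $U$ acts by adding $[\Sigma]$. This description does not involve the basepoint either. So the complexes for $\s$ and $\s'$ coincide, and $\eta(\s)=\eta(\s')$.

\smallskip
\textbf{Step 3.} \emph{We have $\kappa=1$ for one basepoint.}
We use induction on $b_1(Y)$. Suppose that $b_1(Y)=0$. Taking the Euler characteristic of $\CFt(Y,\s)\otimes\Z_2(U)$ shows that the signs of the generators representing $\s$ add up to $\eta(\s)$. Summing over $\s$ gives
\[
\det(\al_i\cdot\be_j)=|H_1(Y)|\,\kappa\,\ep(\al,\be)\,.
\]
Since $\ep(\al,\be)$ is the sign of the left-hand side, $\kappa=1$.

If $b_1(Y)>0$, write $Y$ as the 0-surgery on a null-homologous knot in $Y'$ as in paragraph~\ref{sub:fillings}. Choose a torsion $\Spinc$ structure $\s'$ on $Y'$, and let $\s$ be the restriction to $Y$ of its torsion extension over the 2-handle cobordism. By~\cite[Proposition 2.4]{LR}, the cobordism map $\HFt(Y',\s')\to\HFt(Y,\s)$ is an isomorphism. It preserves $\ep\cdot\sgn$ by Lemma~\ref{lem:fillings}. Hence $\kappa$ takes the same value for $Y$ and $Y'$.

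\smallskip
\textbf{Step 4.} \emph{Several basepoints.}
Once the $z_k$ are forgotten, $\al_{g+k}$ and $\be_{g+k}$ can be shrunk inside $D_k^\al$ and $D_k^\be$ to small counterclockwise circles around $w_k$, meeting in two points $\theta_k^\pm$. As in Step~1, this isotopy does not change $\eta(\s)$. The resulting diagram is obtained from $(\Sigma,\al,\be,w_\mu)$ by $\mu-1$ index zero/three stabilizations. For a suitable almost complex structure, such a stabilization replaces a complex $C$ by the mapping cone of
\[
U_k-U_\mu\colon\ C[U_k^{\pm1}]\,\theta_k^-\longrightarrow C[U_k^{\pm1}]\,\theta_k^+\,,
\]
see~\cite[Section 6]{OSlink} and~\cite[Section 6]{Zem}. The discs are counted there class by class, so the result applies with twisted coefficients. The map above is injective with cokernel $C$. The homology of the cone is therefore that of $C\,\theta_k^+$. Since $\iota(\theta_k^+)=1$, the sign $\eta(\s)$ is the same as for the diagram with one basepoint. So is $\ep(\al,\be)$, by definition.
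\end{proof}

\subsection{Euler characteristic and $\Gamma_\D$}

For an admissible diagram $\D$, the group $\HL(Y,L)$ is the homology of the complex spanned by the generators, whose differential counts the discs avoiding all basepoints. It is the sutured Floer homology of $X$ with two meridional sutures on each boundary torus~\cite{Juh}, and it is graded by $M$.

Relative $\Spinc$ structures on this sutured manifold are identified in~\cite[Section 3]{FJR} with Euler structures on the pair $(X,R_-)$, where $R_-$ is a union of meridional annuli. The structure of a generator $x$ is the one pairing the 1-cells with the 2-cells at the points $x_i$. We extend Euler structures over $R_-$ by letting the lift of $m_k$ start at the lift of $p_k$. With this identification, $\HL(Y,L,e)$ is the homology of the subcomplex spanned by the generators with $e(x)=e$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
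Let $\D$ be an admissible bridge diagram for $L$. Computing the Euler characteristic on the chain complex and using Proposition~\ref{prop:grading}, we get
\[
\chi(Y,L,e)=\sum_x(-1)^{M(x)}\,\frac{e}{e(x)}=\Gamma_\D(e)\,.
\]
The theorem now follows from Proposition~\ref{prop:torsion}.
\end{proof}

\section{Homology spheres, surgery and closed manifolds}\label{sec:appl}

\subsection{The Conway function}

Let $Y$ be a rational homology sphere. The meridians form a basis of $H\otimes\Q$, so each element of $H$ defines a monomial $t^\rho=t_1^{\rho_1}\cdots t_\mu^{\rho_\mu}$ with $\rho\in\Q^\mu$. Let $R(t)$ be the corresponding component of $\tau(X,e,\omega_L)$. By the duality theorem for refined torsions~\cite{Tu86,Tu02}, we have $R(t^{-1})=(-1)^\mu t^\lambda R(t)$ for some $\lambda\in\Q^\mu$. Set
\[
\tau_L(t_1,\dots,t_\mu)=-t^\lambda\,R(t_1^2,\dots,t_\mu^2)\,.
\]
This function does not depend on $e$, and $\tau_L(t^{-1})=(-1)^\mu\tau_L(t)$. For integral homology spheres, it is Turaev's definition of the Conway function~\cite[Section 4]{Tu86}.

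The Alexander grading $A(x)\in\Q^\mu$ is the image of $e/e(x)$ in $H\otimes\Q$, up to a translation and up to a global sign that depends on conventions. The translation is chosen so that the conjugation symmetry of link Floer homology takes $A$ to $-A$, see~\cite[Section 8]{OSlink}. This symmetry preserves the relative mod~2 grading. Hence the support of
\[
\chi(\HL(Y,L);t)=\sum_x(-1)^{M(x)}\,t^{A(x)}
\]
is symmetric about the origin.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $P(t)$ be the right-hand side of the corollary. It satisfies $P(t^{-1})=P(t)$. So, with either convention for $A$, Theorem~\ref{thm:main} gives $\chi(\HL(Y,L);t)=t^\rho P(t)$ for some $\rho\in\Q^\mu$. We conclude by symmetry, as in~\cite{BC}: the supports of $P$ and $t^\rho P$ are both symmetric about the origin, so either $P=0$ or $\rho=0$.
\end{proof}

This proof does not use the main theorem of~\cite{BC}. Combining the two results proves that $\tau_L$ agrees with Hartley's function $\nabla_L$ in $S^3$, a fact for which another argument is sketched in~\cite[Section 4]{BC}.

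\subsection{Variance under surgery}

Let $L$ be a framed oriented link in a rational homology sphere $Y$, with framing curves $\ell_k$. Let $B$ be its framing matrix, and let $b_+$ be the number of positive eigenvalues of $B$. Surgery along $L$ gives a manifold $Y'$. Let $L'\subset Y'$ be the link formed by the cores of the surgery tori, oriented so that its meridians are the $\ell_k$. The links $L$ and $L'$ have the same exterior $X$. Write $t'_k\in H$ for the class of $\ell_k$.

\begin{proposition}\label{prop:variance}
For every $e\in\Eul(X)$, we have
\[
\prod_{k=1}^\mu(t_k-1)\;\chi(Y',L',e)=(-1)^{\mu-b_+}\prod_{k=1}^\mu(t'_k-1)\;\chi(Y,L,e)\,.
\]
\end{proposition}

\begin{proof}
The curve $-m_k$ is an oriented longitude of $L'_k$, the classes $q_k$ are the same for both links, and $c=0$. The matrix of the vectors $\ell_k-\delta m_k$ in the basis $(m_1,\dots,m_\mu)$ of $H_1(X;\R)$ is $B-\delta I$. Hence $\omega_{L'}=(-1)^{\mu-b_+}\omega_L$. It remains to apply Theorem~\ref{thm:main} to $L$ and $L'$.
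\end{proof}

If $B$ is invertible, the sign above is that of $\det B$. Write $\chi_L(t)=\chi(\HL(Y,L);t^2)/\prod_k(t_k-t_k^{-1})$, and let $t\cdot B^{-1}$ denote the monomial change of variables given by $B^{-1}$. After symmetrization, we obtain
\[
\chi_{L'}(t)=\sign(\det B)\,\chi_L(t\cdot B^{-1})\,.
\]
For integral homology spheres, this is the formula of~\cite{BL} in the form stated in~\cite[Section 4]{BC}.

\begin{example}
Let $L\subset S^3$ be the positive Hopf link with both framings equal to~1. Then $Y'=S^1\times S^2$, $b_+=1$ and $t'_1=t'_2=t_1t_2$. For a suitable $e$ we have $\chi(S^3,L,e)=(t_1-1)(t_2-1)$, so $\chi(Y',L',e)=-(t_1t_2-1)^2$.
\end{example}

\subsection{The empty link}

The orientation $\omega_Y$ is given by any basis of $H_*(Y;\R)$ of the form
\[
([pt],y_1,\dots,y_n,S_1,\dots,S_n,[Y])\,,\qquad y_i\cdot S_j=\delta_{ij}\,.
\]
Write $c(\s)\in H_1(Y)$ for the Poincar\'e dual of the Chern class of $\s$, so that $c(h\s)=h^2c(\s)$. We shall use the following known facts.

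\begin{enumerate}[(a)]
\item If $b_1(Y)\ge2$, then $\tau(Y,\s,\omega_Y)\in\Z[H_1(Y)]$. If $\varphi$ is a ring homomorphism to a field of characteristic zero which is non-trivial on $H_1(Y)$, then $\varphi(\tau(Y,\s,\omega_Y))=\tau^\varphi(Y,\s,\omega_Y)$. See~\cite[Chapter II]{Tu02}.
\item The group $\HF^+(Y,\s)$ vanishes for all but finitely many $\s$, and is finite-dimensional if $\s$ is non-torsion. See~\cite[Sections 2 and 5]{OSprop}.
\item Suppose that $b_1(Y)=1$ and that $\s$ is non-torsion. Let $t\in H_1(Y)$ be a generator modulo torsion such that $c(\s)$ is a positive power of $t$ modulo torsion. Expand $\tau(Y,\s,\omega_Y)$ as a Laurent series in increasing powers of $t$, and let $T(Y,\s)$ be the coefficient of the neutral element. Then $\chi(\HF^+(Y,\s))=-T(Y,\s)$ by~\cite[Proposition 10.14]{OSprop}.
\end{enumerate}
In the reference for (c), the sign of the torsion is fixed by its wall-crossing formula. This amounts to asking that the image of $(1-t)^2\tau$ in $\Z[t^{\pm1}]$ be positive at $t=1$, which is the sign given by $\omega_Y$~\cite[Chapter II]{Tu02}.

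We prove Theorem~\ref{thm:closed} by showing that its two sides satisfy the same surgery relation. Assume that $b_1(Y)\ge2$, and keep the notation of paragraph~\ref{sub:fillings}. We have $H_1(Y)=H_1(E)$, and the quotient $G$ of this group by the class $h$ of $m$ is the first homology group of both $Y_m$ and $Y_{m+\ell}$. Fix $e\in\Eul(E)$. Gluing it to an Euler structure on the solid torus gives a $\Spinc$ structure $\s_\nu$ on $Y_\nu$, see~\cite[Sections 1 and 4]{Tu01}. All the $\s_\nu$ have the same restriction to $E$, and the classes $c(\s_\nu)$ have the same image in $G$.

\begin{lemma}\label{lem:additive}
Let $\mathrm{pr}\colon\Z[H_1(Y)]\to\Z[G]$ be the projection. In $Q(G)$, we have
\[
\tau(Y_{m+\ell},\s_{m+\ell},\omega_{Y_{m+\ell}})=\tau(Y_m,\s_m,\omega_{Y_m})-\mathrm{pr}\big(\tau(Y,\s_{-\ell},\omega_Y)\big)\,.
\]
\end{lemma}

\begin{proof}
Triangulate $E$ so that the three curves $\nu\in\{m,m+\ell,-\ell\}$ are subcomplexes. Then $Y_\nu$ is obtained from $E$ by attaching a 2-cell $\sigma$ with $\partial\sigma=\nu$ and a 3-cell oriented like $Y_\nu$. We place these cells last in their respective dimensions.

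We first check that $\tau_0$ is the same for the three manifolds. Let $c=b_1(Y_m)$. Choose bases $(m,y_1,\dots,y_c)$ of $H_1(E;\R)$ and $(S_1,\dots,S_c)$ of $H_2(E;\R)$ with $y_i\cdot S_j=\delta_{ij}$. Let $F$ be a 2-chain in $E$ with $\partial F=\ell$, so that $m\cdot F=1$. Let $f_i$ be families as in~\eqref{eq:torsion} for $C_*(E;\R)$, and let $r$ be the cardinality of $f_2$. The determinants in degrees~0 and~3 do not depend on $\nu$. In degrees~1 and~2, we can use the bases
\[
\begin{array}{lll}
(\partial f_2,\nu,y,f_1)\,,&(\partial f_3,S,f_2,\sigma)&\text{for }\nu=m,\ m+\ell\,,\\[2pt]
(\partial f_2,m,y,f_1)\,,&(\partial f_3,F+\sigma,S,f_2)&\text{for }\nu=-\ell\,.
\end{array}
\]
In the last case, the intersection matrix of $(m,y)$ with $(F+\sigma,S)$ is unitriangular, so these classes are compatible with $\omega_Y$. Since $\ell$ is a boundary, the three determinants in degree~1 agree. In degree~2, the determinant for $\nu=-\ell$ differs from the other two by the factor $(-1)^{c+r}$. On the other hand, $N(C)$ for $\nu=-\ell$ differs from the other two by $\dim C_0+\dim C_1\equiv c+r\pmod 2$. So the three signs $\tau_0$ coincide.

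Now let $\varphi$ be the map from $\Z[G]$ to a factor of $Q(G)$. It is trivial on $H_1(\partial E)$. Base $C^\varphi(Y_\nu)$ by lifts of the cells of $E$ representing $e$, together with the lifts of the two new cells adjacent to a fixed lift of $\partial E$. This basis computes $\tau^\varphi$ for $\s_\nu$, because the choice of Euler structure on the solid torus only matters through the class of its core, which is trivial in $G$.

The cell $\sigma$ appears twice, with opposite signs, in the boundary of the new 3-cell. So the cells other than $\sigma$ span a subcomplex $C'$ which does not depend on $\nu$. The complex $C^\varphi(Y_\nu)$ is acyclic if and only if $H_*(C')$ is one-dimensional and spanned by the lift $\tilde\nu$ of $\nu$. If $H_*(C')$ is not one-dimensional and concentrated in degree~1, all three torsions vanish. If it is, choose families $f'_i$ for $C'$. Then $\tau^\varphi(Y_\nu)$ is the product of $[\partial f'_2,\tilde\nu,f'_1/c_1]$ with a factor independent of $\nu$, and this determinant is linear in $\nu\in H_1(\partial E)$. In both cases,
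\[
\tau^\varphi(Y_{m+\ell})=\tau^\varphi(Y_m)-\tau^\varphi(Y_{-\ell})\,.
\]
As $G$ is infinite, $\varphi$ is non-trivial on $G$, and the lemma follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We argue by induction on $b_1(Y)$, starting from (c). Let $b_1(Y)\ge2$. By (a) and (b), both $\HF^+(Y,\cdot)$ and $T(Y,\cdot)$ vanish outside a finite set of $\Spinc$ structures. There are infinitely many rational lines in $H_1(Y;\Q)$. We can therefore choose $h\in H_1(Y)$, primitive modulo torsion and not rationally proportional to $c(\s)$, such that $h^j\s$ lies outside this finite set for all $j\ne0$.

Apply the construction above to $h$, and choose $e$ so that $\s_{-\ell}=\s$. By the choice of $h$, the structures $\s_m$ and $\s_{m+\ell}$ are non-torsion. The maps of the surgery exact triangle are induced by the three 2-handle cobordisms, see~\cite[Theorem 9.12]{OSprop} and~\cite[Section 4]{OSbr}. These cobordisms contain $E\times[0,1]$, so the triangle splits according to the restriction of $\Spinc$ structures to $E$. One summand is the exact sequence of finite-dimensional spaces
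\[
\HF^+(Y_m,\s_m)\to\bigoplus_{j\in\Z}\HF^+(Y,h^j\s)\to\HF^+(Y_{m+\ell},\s_{m+\ell})\to\HF^+(Y_m,\s_m)\to\cdots
\]
in which only $j=0$ contributes. By Lemma~\ref{lem:fillings} and Proposition~\ref{prop:grading}, the second map is odd and the other two are even. Hence
\[
\chi(\HF^+(Y,\s))=\chi(\HF^+(Y_m,\s_m))-\chi(\HF^+(Y_{m+\ell},\s_{m+\ell}))\,.
\]

Next, take the coefficient of the neutral element in Lemma~\ref{lem:additive}. If $G$ has rank one, the two expansions prescribed by (c) are in the same direction, since $c(\s_m)=c(\s_{m+\ell})$. We obtain
\[
T(Y,\s)=\sum_{j\in\Z}T(Y,h^j\s)=T(Y_m,\s_m)-T(Y_{m+\ell},\s_{m+\ell})\,.
\]
The manifolds $Y_m$ and $Y_{m+\ell}$ have first Betti number $b_1(Y)-1$, so the induction hypothesis completes the proof.
\end{proof}

\end{document}
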